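\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\tr}{\operatorname{tr}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{A short proof of the cylinder theorem for submanifolds with mean curvature constant along the nullity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanellopoulou and Vlachos studied nonminimal submanifolds of space forms whose mean curvature is constant along a totally geodesic foliation of codimension two tangent to the relative nullity. Their main theorem says that in dimension $n\geq4$ these are Euclidean cylinders over surfaces. We give a short proof based on one polynomial identity. The statement needs a correction: the ambient space is always Euclidean, but the submanifold may fail to be a cylinder on an open set where the index of relative nullity is $n-1$. We prove the theorem away from such sets and give a counterexample on them. The same identity yields the classification in dimension three.
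\end{abstract}

\section{Introduction}

Let $f\colon M^n\to\Q_c^{n+p}$ be an isometric immersion of a connected manifold into the simply connected space form of curvature $c\in\{0,1,-1\}$. The kernel $\Delta(x)$ of its second fundamental form $\alpha$ at $x$ is the \emph{relative nullity} subspace, and $\nu(x)=\dim\Delta(x)$ is the \emph{index of relative nullity} of Chern and Kuiper \cite{CK}. By the \emph{mean curvature} we mean the function $H=\|\tr\alpha\|/n$.

The model for a submanifold with $\nu\geq k$ is a \emph{$k$-cylinder}, that is, a product $g\times\mathrm{id}\colon L^{n-k}\times\R^k\to\R^{n+p-k}\times\R^k$. Most characterizations of cylinders, such as Hartman's \cite{Ha}, require completeness. A local one, for Euclidean hypersurfaces with constant mean curvature, goes back to Dajczer and Gromoll \cite{DG}. Kanellopoulou and Vlachos \cite{KV} considered the following much weaker condition, in any codimension.
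\begin{itemize}
\item[$(*)$] There is a smooth totally geodesic distribution $D\subseteq\Delta$ of rank $n-2$ on $M^n$, and $H$ is constant on every leaf of $D$.
\end{itemize}
Their main result \cite[Th.~1]{KV} states that if $n\geq4$ and $f$ is nonminimal and satisfies $(*)$, then $c=0$ and $f$ is locally an $(n-2)$-cylinder on
$$
M_+=\{x\in M^n:H(x)>0\},
$$
and globally a cylinder when the leaves are complete.

As printed, this is false. Example \ref{ex1} below is a hypersurface of $\R^{n+1}$ that satisfies $(*)$, has $H>0$ and complete leaves, and is not a cylinder on any open set. The trouble is confined to the open set
$$
W=\operatorname{int}\{x\in M^n:\nu(x)\geq n-1\},
$$
which is empty if, for instance, $D=\Delta$ on a dense subset. Under the hypotheses of \cite[Th.~1]{KV} we prove the following.

\begin{theorem}\label{main}
Suppose that $f\colon M^n\to\Q_c^{n+p}$, $n\geq4$, satisfies $(*)$ and is not minimal. Then $c=0$, and the following hold.
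\begin{itemize}
\item[(i)] On each connected component of $M_+\smallsetminus\overline W$, the immersion is locally an $(n-2)$-cylinder over a surface, and globally so if the leaves of $D$ are complete.
\item[(ii)] If $W$ is empty, the same conclusions hold on the whole of $M^n$.
\end{itemize}
\end{theorem}

On the omitted set $M_+\cap W$, condition $(*)$ carries essentially no information: \emph{every} Euclidean submanifold with $\nu\equiv n-1$ satisfies it locally on an open dense subset (Proposition \ref{rankone}).

The argument in \cite{KV} distinguishes cases according to the dimension of the first normal space and repeatedly differentiates the structure equations in an adapted frame. Here we observe that, along a geodesic in a leaf, $H^2$ is a rational function of a suitable parameter. Its constancy is an identity between two quartic polynomials. Evaluating this identity at two points gives what is needed for $c=0$ and part (i), with no adapted frame and no reference to the first normal space. Part (ii) carries the splitting across the zeros of $H$, a question not treated in the proof in \cite{KV}. Only for this do we need an outside result, the classical unique continuation property of linear Cauchy--Riemann systems.

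The formula for the shape operators along a leaf is due to Canevari, Freitas, Guimar\~aes, Manfio and dos Santos \cite[Prop.~1]{CFGMS}, and we include its short proof. They apply it to complete submanifolds, including those with constant $H$, through its behavior at infinity, whereas we use it on an arbitrarily short segment. Our dimension count for $c\neq0$ is the simplest case of an argument of Ferus \cite{Fe}. An intrinsic analogue of the relations $\tr C_T=0$ and $\det C_T=c$ found below, for constant scalar curvature, appears in Gorodski and Guimar\~aes \cite[Lem.~2.1]{GG}.

The method also gives the three-dimensional result \cite[Th.~2]{KV}, subject to the same correction. Following Dajczer and Florit \cite{DF}, call $f$ \emph{elliptic} if $\alpha(X,X)+\alpha(JX,JX)=0$ on $D^\perp$ for an almost complex structure $J$ of $D^\perp$. The \emph{bipolar parametrization} associated with a surface $g\colon L^2\to\R^{m+1}$ is the map $\Phi_g\colon T^1L\to\Sf^m$, $\Phi_g(y,v)=g_*v$, on its unit tangent bundle.

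\begin{theorem}\label{three}
Suppose that $f\colon M^3\to\Q_c^{3+p}$ satisfies $(*)$ and is not minimal. Then there are two possibilities.
\begin{itemize}
\item[(i)] $c=0$ and both conclusions of Theorem \ref{main} hold.
\item[(ii)] $c=1$, $p\geq2$, and on $M_+$ the immersion is elliptic and locally a reparametrization of $\Phi_g$. Here $g\colon L^2\to\R^{p+4}$ is minimal, and at each point its second curvature ellipse is a circle while its first is not.
\end{itemize}
\end{theorem}

The correction does not affect the application to constant mean curvature, \cite[Th.~3]{KV}.

\begin{corollary}\label{cmc}
Suppose that $f\colon M^n\to\Q_c^{n+p}$ has $\nu\geq n-2$ and constant $H>0$, where $n\geq4$ or $(n,p)=(3,1)$. Then $c=0$, and on an open dense subset $f$ is locally a cylinder over a surface or over a curve of constant first curvature.
\end{corollary}

Section 2 collects the known facts that we use, with proofs. The polynomial identity is derived in Section 3, and Theorems \ref{main} and \ref{three} are proved in Sections 4 and 5. Section 6 deals with the set $W$ and contains the proof of Corollary \ref{cmc} and the examples.

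\section{The splitting tensor}

In this section $D\subseteq\Delta$ is a totally geodesic distribution of any rank $0<k<n$. A superscript $h$ denotes orthogonal projection onto $D^\perp$, and the shape operators $A_\xi$ are always restricted to $D^\perp$. The \emph{splitting tensor} assigns to $T\in D$ the endomorphism
$$
C_TX=-(\nabla_XT)^h
$$
of $D^\perp$. Put $b(t)=t$, $\sin t$ or $\sinh t$ for $c=0$, $1$ or $-1$, so that $b'^2+cb^2=1$.

\begin{proposition}[{\cite[Prop.~1]{CFGMS}}]\label{transport}
Let $\gamma$ be a geodesic in a leaf of $D$ with unit initial vector $T$, and let $\xi$ be a parallel normal field along $\gamma$. Then $A_\xi(0)C_T$ is symmetric and, in a parallel frame of $D^\perp$,
\begin{equation}\label{A}
A_\xi(t)=A_\xi(0)\bigl(b'(t)I-b(t)C_T\bigr)^{-1}.
\end{equation}
In particular, $\nu$ is constant on each leaf.
\end{proposition}

\begin{proof}
Write $C=C_{\gamma'}$. Extend $\gamma'$ locally to a section $S$ of $D$, and let $X,Y$ be sections of $D^\perp$ that are parallel along $\gamma$. Along $\gamma$ we have $\nabla_SS=0$ and $[X,S]^h=-CX$, so the Gauss and Codazzi equations read
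\begin{gather*}
cX=\bigl(\nabla_X\nabla_SS-\nabla_S\nabla_XS-\nabla_{[X,S]}S\bigr)^h=C'X-C^2X,\\
(\nabla_S\alpha)(X,Y)=(\nabla_X\alpha)(S,Y)=\alpha(CX,Y).
\end{gather*}
Thus $C'=C^2+cI$, and $A_\xi C=A_\xi'$ is symmetric. The solution of $P'=-CP$, $P(0)=I$, is invertible and satisfies $P''=-cP$ and $(A_\xi P)'=0$. Hence $P=b'I-bC_T$ and $A_\xi P=A_\xi(0)$.
\end{proof}

The second fact is standard (see \cite[Prop.~7.4]{DT} and \cite[Lem.~2]{CFGMS}).

\begin{proposition}\label{cylinder}
Let $c=0$. The map $x\mapsto f_*D(x)$ into the Grassmannian of $\R^{n+p}$ is constant on the leaves of $D$, and its differential vanishes exactly where the splitting tensor does. If the splitting tensor vanishes identically, then $f$ is locally a $k$-cylinder, and globally so if the leaves are complete.
\end{proposition}

\begin{proof}
For a section $T$ of $D$, the derivative of $f_*T$ along $X\in TM$ is $f_*\nabla_XT$. Its component orthogonal to $f_*D$ is $-f_*C_TX^h$, which proves the first assertion.

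Suppose now that $f_*D$ is a fixed subspace $V$. Given $x_0\in M^n$, place the origin at $f(x_0)$. Then $L=f^{-1}(V^\perp)$ is a submanifold through $x_0$ with tangent spaces $D^\perp$. For $v\in V$, let $\varphi_v$ be the time-one flow of the section of $D$ that $f_*$ sends to $v$. The map $F(y,v)=\varphi_v(y)$, defined near $(x_0,0)$ in $L\times V$, satisfies $f(F(y,v))=f(y)+v$. It is therefore a local isometry that exhibits $f$ as a cylinder. If the leaves are complete, $F$ is defined on all of $L\times V$ and has the inverse $x\mapsto(\varphi_{-v}(x),v)$, where $v$ is the $V$-component of $f(x)$.
\end{proof}

\section{An auxiliary identity}

Assume that $f$ satisfies $(*)$ with $n\geq3$. Fix a point $x$ and a unit vector $T\in D(x)$, and define normal vectors $h$ and $h_T$ at $x$ by
$$
\<h,\xi\>=\tr A_\xi,\qquad \<h_T,\xi\>=\tr(A_\xi C_T).
$$
Thus $\|h\|=nH(x)$. Set $\tau=\tr C_T$ and $\chi(s)=\det(sI-C_T)=s^2-\tau s+\det C_T$.

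\begin{lemma}\label{key}
As polynomials in $s$,
\begin{equation}\label{id}
(s^2+c)\,\|(s-\tau)h+h_T\|^2=\|h\|^2\chi(s)^2.
\end{equation}
If $H(x)>0$, this has the following consequences.
\begin{itemize}
\item[(a)] If $c=0$, then $A_\xi C_T=0$ for every normal vector $\xi$.
\item[(b)] If $c\neq0$, then $c=1$, $C_T^2=-I$, $\<h,h_T\>=0$ and $\|h_T\|=\|h\|$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $t>0$ put $s=b'(t)/b(t)$, so that $b^{-2}=s^2+c$. Since $C_T$ is a $2\times2$ matrix,
$$
(b'I-bC_T)^{-1}=\frac{(s-\tau)I+C_T}{b\,\chi(s)}.
$$
Taking traces in \eqref{A}, we see that $\tr\alpha$ at $\gamma(t)$ is the parallel translate of $((s-\tau)h+h_T)/(b\chi(s))$. By $(*)$ this vector has length $\|h\|$. So \eqref{id} holds for infinitely many $s$, and hence identically.

(a) Setting $s=0$ gives $\det C_T=0$, so $\chi(s)=s(s-\tau)$. Cancelling $s^2$ and setting $s=\tau$ gives $h_T=0$. The symmetric $2\times2$ matrix $A_\xi C_T$ thus has zero determinant and zero trace, and so it vanishes.

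(b) By \eqref{id}, the two distinct complex roots of $s^2+c$ are roots of $\chi$. Hence $\chi(s)=s^2+c$, which gives $\tau=0$ and $C_T^2=-cI$. Now \eqref{id} reduces to $\|sh+h_T\|^2=(s^2+c)\|h\|^2$. Therefore $\<h,h_T\>=0$ and $\|h_T\|^2=c\|h\|^2$, which forces $c=1$.
\end{proof}

\section{Submanifolds of dimension at least four}

\begin{proof}[Proof of Theorem \ref{main}: $c=0$ and part (i)]
Take $x\in M_+$ and an orthonormal basis $e_1,e_2$ of $D^\perp(x)$. As $\dim D(x)\geq2$, the linear form $T\mapsto\<C_Te_1,e_2\>$ vanishes at some unit vector $T$. Then $e_1$ is a real eigenvector of $C_T$, so $C_T^2\neq-I$. Lemma \ref{key}(b) yields $c=0$.

By Lemma \ref{key}(a), at points of $M_+$ every $C_T$ takes values in $\Delta\cap D^\perp$. This space is zero where $\nu=n-2$, and such points are dense in $M_+\smallsetminus\overline W$. So the splitting tensor vanishes on $M_+\smallsetminus\overline W$. This set is a union of leaves, because $H$ and $\nu$ are constant on leaves, and interiors and closures of unions of leaves are again unions of leaves. Now apply Proposition \ref{cylinder} to each of its components.
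\end{proof}

For part (ii) we use the following classical fact (see \cite[\S4]{Ch} or \cite[\S2]{FHS}): \emph{if $B$ is a smooth complex matrix function on a domain in $\C$, then a smooth vector-valued solution of $\partial\zeta/\partial\bar w=B\zeta$ either vanishes identically or has only isolated zeros.} That the splitting tensor of a minimal submanifold with $\nu=n-2$ obeys equations of Cauchy--Riemann type is known; compare \cite{DKSV}.

\begin{proof}[Proof of Theorem \ref{main}: part (ii)]
Let $e_1,\dots,e_n$ be a local orthonormal frame with $e_1,e_2\in D^\perp$, and let $J$ be the rotation of $D^\perp$ with $Je_1=e_2$. We claim that every $C_T$ commutes with $J$. Since $W$ is empty, it suffices to check this where $\nu=n-2$. If $H>0$ at such a point, then $C_T=0$. If $H=0$, then \eqref{id} gives $h_T=0$. Choose $\xi$ with $A_\xi\neq0$. Both $A_\xi$ and $A_\xi C_T$ are symmetric and traceless, so both anticommute with $J$, and $A_\xi$ is invertible. The claim follows.

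Put $\omega_{jk}=\<\nabla e_j,e_k\>$. By the claim, each form $\eta_r=\omega_{r1}+i\omega_{r2}$, $r\geq3$, is a multiple of $\theta=\<\cdot,e_1\>+i\<\cdot,e_2\>$. The common zeros of these forms are the zeros of the splitting tensor. The Gauss equation gives $R(\cdot,\cdot)e_r=0$, and hence
$$
d\eta_r=-i\omega_{12}\wedge\eta_r+\sum_{q\geq3}\omega_{rq}\wedge\eta_q.
$$
On a surface transversal to $D$, choose a local complex coordinate $w$ with $dw$ proportional to $\theta$, and write $\eta_r=\zeta_r\,dw$. The last equation takes the form $\partial\zeta/\partial\bar w=B\zeta$. So if the splitting tensor vanishes on a nonempty open part of a connected transversal surface, it vanishes along the whole surface.

Let $O$ be the interior of the zero set of the splitting tensor. It contains $M_+$, so it is nonempty. Consider a connected foliation box that meets $O$. By the above, the splitting tensor vanishes along one transversal slice of the box. By Proposition \ref{cylinder}, $f_*D$ is constant on that slice and on every plaque. It is thus constant on the box, which therefore lies in $O$. Hence $O$ is closed, so $O=M^n$, and Proposition \ref{cylinder} completes the proof.
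\end{proof}

\section{Submanifolds of dimension three}

Extend the Euclidean inner product complex bilinearly. Let $g$ be a minimal surface with conformal coordinate $w$, and let $v_k$ be the component of $\partial_w^{k+1}g$ orthogonal to $\partial_wg,\dots,\partial_w^kg$ and their conjugates. Up to scale, the $k$-th \emph{curvature ellipse} of $g$ is $\{\operatorname{Re}(e^{i\vartheta}v_k):\vartheta\in\R\}$. For $v_k\neq0$, it is a circle exactly when $\<v_k,v_k\>=0$.

We construct $g$ directly, by regarding the leaves of $D$ as points of the complex quadric. This way of describing families of great circles is well known; see for instance \cite{Ki}.

\begin{proof}[Proof of Theorem \ref{three}]
Section 4 used $n\geq4$ only to show that $c=0$, so we may assume that $c\neq0$. We work near a point of $M_+$, with a unit field $T$ spanning $D$. By Lemma \ref{key}(b), we have $c=1$, $p\geq2$, and $J=C_T$ is an almost complex structure. The symmetry of $A_\xi J$ gives $\alpha(JX,JX)=-\alpha(X,X)$, so $f$ is elliptic.

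The map $\phi=f+if_*T$ into $\C^{p+4}$ satisfies
\begin{equation}\label{phi}
\<\phi,\phi\>=0,\qquad d\phi(T)=-i\phi,\qquad d\phi(X)=f_*(X-iJX)\quad(X\in D^\perp).
\end{equation}
The vectors $X-iJX$ fill the $i$-eigenline of $J$. Thus the differential of $[\phi]\colon M^3\to\C P^{p+3}$ has kernel $D$, and its image is a complex line. Locally, then, $[\phi]$ is a submersion onto a holomorphic curve. In other words $\phi=\lambda\,G\circ\pi$, where $\lambda$ is a nowhere vanishing function, $\pi$ is a submersion onto a disc $L\subset\C$ with $\ker d\pi=D$, and $G\colon L\to\C^{p+4}\smallsetminus\{0\}$ is holomorphic.

Since $\<G,G\>=0$, the map $g=2\operatorname{Re}\int G\,dw$ is a conformal minimal immersion with $\partial_wg=G$. Its tangent plane at $\pi(x)$ is spanned by $f(x)$ and $f_*T(x)$. Hence $f=\Phi_g\circ F$ with $F(x)=(\pi(x),g_*^{-1}f(x))$, and $F$ is a local diffeomorphism because $f$ is an immersion.

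By \eqref{phi}, $G'\circ\pi=a\phi+f_*Z$, where $a$ is a function and $Z=Y-iJY$ for a nowhere vanishing section $Y$ of $D^\perp$. So $v_1=f_*Z$. If $\<Z,Z\>$ vanished at a point, then $Y$ and $JY$ would be orthogonal and of equal length there, and ellipticity would give $H=0$. Thus the first ellipse is never a circle.

The vectors $G,G'$ and their conjugates span the complexification of $\R f\oplus f_*TM$. Differentiating $G'\circ\pi=a\phi+f_*Z$ and projecting onto the normal space of $f$, we get $d\pi(X)\,v_2=\alpha(X,Z)$ for all $X\in D^\perp$. Consequently, for an orthonormal basis $e_1,e_2$ of $D^\perp$,
$$
h-ih_T=\sum_{j=1}^2\alpha(e_j,e_j-iJe_j)\in\C v_2.
$$
The left-hand side is nonzero and isotropic by Lemma \ref{key}(b). So the second ellipse is a circle.
\end{proof}

\section{Submanifolds with index of relative nullity $n-1$}

Recall that $\Delta$ is a smooth totally geodesic distribution on any open set where $\nu$ is constant \cite[Prop.~1.18]{DT}.

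\begin{proposition}\label{rankone}
Suppose that $f\colon M^n\to\Q_c^{n+p}$, $n\geq3$, has $\nu\equiv n-1$.
\begin{itemize}
\item[(a)] If $dH$ vanishes on $\Delta$, then $c=0$ and $f$ is locally a cylinder over a curve.
\item[(b)] If $c=0$, then $D=\Delta\cap\ker dH$ satisfies $(*)$ on the open set where $dH|_\Delta\neq0$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Proposition \ref{transport} to $\Delta$. Here $H>0$ and $C_T$ is a number, so $H(\gamma(0))/H(\gamma(t))=b'(t)-b(t)C_T$. In case (a) this function equals $1$. Its first two derivatives at $t=0$ give $C_T=0$ and $c=0$, and Proposition \ref{cylinder} applies. In case (b) the formula says that $1/H$ is affine on each leaf of $\Delta$. Its regular level sets in these leaves are therefore totally geodesic, and their components are the leaves of $D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cmc}]
The union of the open sets $\{\nu=n-2\}$ and $W$ is dense. On the components of the first, apply Theorem \ref{main} or \ref{three} with $D=\Delta$. On $W$ we have $\nu=n-1$, since $H>0$, and Proposition \ref{rankone}(a) gives a cylinder over a curve of curvature $nH$.
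\end{proof}

The last step in the proof of \cite[Lem.~18]{KV} takes $\Delta$ to be parallel on open sets where $\nu=n-1$. This requires $H$ to be constant along $\Delta$, whereas $(*)$ only makes it constant along $D$. The following flat hypersurface, of a classical type, shows that the difference matters.

\begin{example}\label{ex1}
Let $n\geq3$, and let $E_0(s),\dots,E_{n-1}(s),\xi(s)$, $s\in\R$, be an orthonormal frame of $\R^{n+1}$ that solves the skew-symmetric linear system
$$
E_0'=\xi+\sum_{j=1}^{n-1}s^{j-1}E_j,\qquad E_j'=-s^{j-1}E_0\quad(1\leq j\leq n-1),\qquad \xi'=-E_0.
$$
Put $\sigma(s,t)=1-\sum_{j=1}^{n-1}s^{j-1}t_j$. On the connected set $M^n=\{\sigma>0\}\subset\R\times\R^{n-1}$ define
$$
f(s,t)=\int_0^sE_0(u)\,du+\sum_{j=1}^{n-1}t_jE_j(s).
$$
Since $f_s=\sigma E_0$ and $f_{t_j}=E_j$, this is an immersion with unit normal $\xi(s)$. Its relative nullity is $\ker ds$, and its nonzero principal curvature is $1/\sigma$. Thus $H=1/(n\sigma)>0$. The level sets of the submersion $(s,\sigma)$ are tangent to $\Delta$ and are mapped isometrically onto entire affine subspaces of dimension $n-2$. Hence $(*)$ holds, with complete leaves.

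Suppose that a constant vector $v$ is tangent to $f$ on some open set. Then $\<v,\xi\>=0$ on an interval, and differentiation gives $\<v,E_0\>=0$ there. So the functions $a_j=\<v,E_j\>$, $j\geq1$, are constant on that interval, and $0=\<v,E_0'\>=\sum_ja_js^{j-1}$. It follows that all $a_j$ vanish and $v=0$. Therefore no open part of $f$ is a cylinder, not even a $1$-cylinder.
\end{example}

Our last example shows that in Theorem \ref{main}(ii) it is not enough to assume that $W$ is disjoint from $M_+$.

\begin{example}
Let $\psi(s)=e^{-1/s}$ for $s>0$ and $\psi(s)=0$ otherwise. Let $f$ be the graph over $\R^n$, $n\geq3$, of
$$
u(x)=\psi(-1-x_1)e^{x_2}+\psi(x_1-1)e^{x_3}.
$$
It is not minimal, since $u$ is not analytic. Choose a smooth function $\vartheta(x_1)$ equal to $0$ for $x_1\leq-1$ and to $\pi/2$ for $x_1\geq1$. Then $u$ and all its derivatives are constant on the level sets of $(x_1,\,x_2\cos\vartheta+x_3\sin\vartheta)$, so $(*)$ holds with complete leaves. As $\psi\psi''-\psi'^2\neq0$ for $s>0$, we have $\nu=n-2$ for $|x_1|>1$. Thus $W=\{|x_1|<1\}$, and $H=0$ there. The subspace $f_*\Delta$ takes different values on $\{x_1<-1\}$ and $\{x_1>1\}$, so $f$ is not globally an $(n-2)$-cylinder.
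\end{example}

\end{document}
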